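\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\im{\int_M}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\vol{\operatorname{vol}}

\title{Nodal solutions to the Yamabe equation in dimensions six to nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for sign-changing solutions of the Yamabe equation
$$-\Delta_g u+\tfrac{N-2}{4(N-1)}R_g\,u=|u|^{\frac{4}{N-2}}u$$
on a closed Riemannian manifold $(M,g)$ of dimension $N$ with positive Yamabe invariant. No symmetry is assumed.

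If $6\le N\le 9$ and $(M,g)$ is not locally conformally flat, we prove that there is a sign-changing solution with less energy than two standard bubbles. For $N\ge 11$ such a solution is obtained by minimization, but that method is known to fail in lower dimensions.

For $3\le N\le 9$ we show that a sign-changing solution exists whenever a certain mountain pass value lies below the energy of two bubbles.
\end{abstract}

\section{Introduction and statement of results}

We are concerned with the Yamabe equation
\begin{equation}\label{eq}
L_gu:=-\Delta_gu+\tfrac{N-2}{4(N-1)}R_g\,u=|u|^{p-2}u,\qquad u\in H:=H^1(M),
\end{equation}
where $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $N\ge3$, $R_g$ is its scalar curvature and $p:=\frac{2N}{N-2}$. The Yamabe invariant of $(M,g)$ is always assumed to be positive. This means that
$$\langle u,v\rangle:=\im\Big(\nabla u\cdot\nabla v+\tfrac{N-2}{4(N-1)}R_g\,uv\Big)$$
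is a scalar product on $H$, whose norm $\|\cdot\|$ is equivalent to the usual one. We write $|\cdot|_q$ for the norm in $L^q(M)$ and $u^\pm:=\max\{\pm u,0\}$.

Positive solutions of \eqref{eq} correspond to conformal metrics of constant scalar curvature, and they always exist. This was proved by Aubin \cite{au} when $N\ge6$ and $(M,g)$ is not locally conformally flat, and by Schoen \cite{sc} in the other cases; see \cite{lp}.

Much less is known about \emph{nodal}, i.e., sign-changing, solutions. There are infinitely many of them on the round sphere \cite{di,dmpp} and on manifolds with enough symmetries \cite{cf}. Without symmetries, the basic result is due to Ammann and Humbert \cite{ah}. By minimizing the second eigenvalue of the conformal Laplacian, they found a nodal solution when $N\ge11$ and $(M,g)$ is not locally conformally flat. Clapp, Pistoia and Tavares \cite{cpt} obtained least energy nodal solutions from a weakly coupled system, and they also covered $N=10$ under an additional curvature assumption.

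Minimization cannot go further. Premoselli and Vétois \cite{pv} showed that, for $3\le N\le10$ and metrics close to the round one, the infimum of Ammann and Humbert is not attained. As far as we know, the existence of a nodal solution on a general manifold has remained open in all these dimensions. In this paper we settle it in Aubin's case for $6\le N\le9$.

The energy of $u\in H$ and the energy of a standard bubble are
$$J(u):=\frac12\|u\|^2-\frac1p|u|_p^p\qquad\text{and}\qquad c_\infty:=\frac1NS^{N/2},$$
where $S$ is the best Sobolev constant in $\rn$.

\begin{theorem}\label{main}
If $6\le N\le9$ and $(M,g)$ is not locally conformally flat, then \eqref{eq} has a nodal solution $u$ with $J(u)<2c_\infty$.
\end{theorem}

Together with \cite{ah}, this gives the nodal counterpart of Aubin's theorem in every dimension $N\ge6$ other than $10$. The statement is false for $N=4,5$; see Section \ref{sec:remaining}. We do not settle the case $N=10$, nor the existence of nodal solutions in general when $N\le5$ or $(M,g)$ is locally conformally flat.

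Theorem \ref{main} follows from a criterion which is valid in low dimensions as well. For $v\ne0$ set
$$e(v):=\max_{t>0}J(tv)=\frac1N\left(\frac{\|v\|^2}{|v|_p^2}\right)^{N/2},\qquad\sigma(v):=\frac{|v|_{p-1}}{|v|_p}.$$
Small values of $\sigma(v)$ indicate that $v$ is concentrated. On the open set $\cO:=\{u\in H:u^+\ne0,\ u^-\ne0\}$ we consider the continuous function
$$E(u):=e(u^+)+e(u^-).$$
For $\rho>0$, let $\Gamma_\rho$ be the set of paths $\gamma:[0,1]\to\cO$ with $\sigma(\gamma(0)^-)<\rho$ and $\sigma(\gamma(1)^+)<\rho$, and define
\begin{equation}\label{d}
d_\rho:=\inf_{\gamma\in\Gamma_\rho}\max_{[0,1]}E\circ\gamma,\qquad d:=\sup_{\rho>0}d_\rho=\lim_{\rho\to0}d_\rho.
\end{equation}
So $d$ is the energy needed to pass from a concentrated negative part to a concentrated positive part.

\begin{theorem}\label{criterion}
If $3\le N\le9$ and $d<2c_\infty$, then \eqref{eq} has a nodal solution $u$ with $J(u)\le d$.
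\end{theorem}

Our use of an energy threshold resembles an idea of Clapp and Szulkin \cite{cs}. To show that a minimax solution of a weakly coupled system has two nontrivial components, they push its level below the least energy at which a component can be lost, either by vanishing or by bubbling. We regard $u^+$ and $u^-$ as the two components. The least level at which both can be lost is $2c_\infty$, and Aubin's test functions push $d$ below it. Families of pairs of bubbles below this level were used by Clapp and Weth \cite{cw} and, on manifolds, by Vétois \cite{ve} to count solutions. Such a count produces nodal solutions only if the number of positive ones is under control.

The obstacle is that a single component can be lost at each of the levels $J(w)+c_\infty$, where $w$ is a positive solution. One cannot get below these levels in general, and the solutions $w$ may be numerous and degenerate. The new step is Proposition \ref{descent}, which implies that for $N\le9$ the loss of one component cannot account for the value $d$. Its proof compares the energy gained by the negative part with the cost of the hole it makes in the positive part, and then applies the \L ojasiewicz inequality. This way of dealing with degenerate solutions goes back to Simon \cite{si}. It was used in the presence of bubbles by Brendle \cite{br}, in his work on the Yamabe flow.

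Section \ref{sec:preliminaries} contains the variational setting and the description of Palais-Smale sequences. In Section \ref{sec:bubble} we study functions with one concentrated part, and in Section \ref{sec:existence} we prove the theorems. Section \ref{sec:remaining} has some comments on the other dimensions.

\section{Preliminaries}\label{sec:preliminaries}

A conformal change of metric does not alter the problem, the energies or the number $d$, so we assume that $R_g>0$. We write $L:=L_g$. Recall that $L^{-1}$ preserves positivity. The letters $C$ and $c$ stand for positive constants which may change from line to line.

The solutions of \eqref{eq} are the critical points of $J\in\cC^2(H,\r)$. The gradient
$$\nabla J(u)=u-L^{-1}(|u|^{p-2}u)$$
is Lipschitz continuous on bounded sets. Nodal solutions belong to
$$\cM:=\{u\in\cO:\|u^+\|^2=|u^+|_p^p,\ \|u^-\|^2=|u^-|_p^p\}.$$
Every $u\in\cO$ is taken to $\cM$ by multiplying $u^+$ and $u^-$ by positive numbers. These depend continuously on $u$, and the operation changes neither $E(u)$ nor $\sigma(u^\pm)$. Setting $c_g:=\inf e>0$, we have
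\begin{equation}\label{onM}
E(u)=J(u)\quad\text{and}\quad\|u^\pm\|^2=|u^\pm|_p^p=Ne(u^\pm)\ge Nc_g\qquad\text{for }u\in\cM.
\end{equation}

\begin{lemma}\label{notboth}
For each $a<2c_\infty$ there is $\rho_a>0$ such that no $u\in\cO$ with $E(u)\le a$ satisfies both $\sigma(u^+)\le\rho_a$ and $\sigma(u^-)\le\rho_a$.
\end{lemma}

\begin{proof}
For every $\delta>0$ one has $(S-\delta)|v|_p^2\le\|v\|^2+C_\delta|v|_2^2$; see \cite{lp}. If $\sigma(v)\to0$, then $|v|_1/|v|_p\to0$ and, by interpolation, $|v|_2/|v|_p\to0$. Hence $\liminf e(v)\ge c_\infty$ as $\sigma(v)\to0$.
\end{proof}

We use the conformal normal coordinates of Lee and Parker \cite[Theorem 5.1]{lp}, chosen to depend smoothly on the center as in \cite{epv}. Thus, there are metrics $g_x=\Lambda_x^{p-2}g$ with $\Lambda_x(x)=1$ such that, in $g_x$-normal coordinates at $x$,
$$\det g_x=1+O(r^{N+2}),\qquad\partial_r\det g_x=O(r^{N+1}),\qquad R_{g_x}=O(r^2),$$
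uniformly in $x\in M$. Here $r$ is the $g_x$-distance to $x$. Fix a small $r_0>0$ and a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[2r_0,\infty)$. Define
$$U_\eps(r):=[N(N-2)]^{\frac{N-2}{4}}\Big(\frac{\eps}{\eps^2+r^2}\Big)^{\frac{N-2}{2}},\qquad B_{x,\eps}:=\Lambda_x\,\chi(r)\,U_\eps(r).$$
As $\eps\to0$, we have $B_{x,\eps}\to0$ in $L^q(M)$ for $q<p$, and $\|B_{x,\eps}\|^2$ and $|B_{x,\eps}|_p^p$ tend to $S^{N/2}$. The next lemma is the only place where the assumption $N\le9$ enters.

\begin{lemma}\label{bubbles}
Let $3\le N\le9$ and $\cR:=LB_{x,\eps}-B_{x,\eps}^{p-1}$. Then, uniformly in $x$,
$$|\cR|_{\frac{2N}{N+2}}=O(\eps^{\frac{N-2}{2}})\qquad\text{and}\qquad e(B_{x,\eps})=c_\infty+o(\eps^{\frac{N-2}{2}})\qquad\text{as }\eps\to0.$$
\end{lemma}

\begin{proof}
We have $L(\Lambda_xf)=\Lambda_x^{p-1}L_{g_x}f$. On radial functions, $\Delta_{g_x}$ differs from the Euclidean Laplacian by $(\partial_r\log\sqrt{\det g_x})\,\partial_r$. Therefore, $\cR$ is supported in $\{r\le2r_0\}$ and
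$$|\cR|\le C\big(r^2U_\eps+\eps^{\frac{N-2}{2}}\big)\le C\eps^{\frac{N-2}{2}}(1+r^{4-N}).$$
The function $r^{4-N}$ lies in $L^{2N/(N+2)}$ because $N<10$, which gives the first estimate. Moreover,
$$\im|\cR|B_{x,\eps}\le C\int_{\{r\le2r_0\}}r^2U_\eps^2+C\eps^{N-2}\le C\big(\eps^4|\log\eps|+\eps^{N-2}\big)=o(\eps^{\frac{N-2}{2}}).$$
Since $|B_{x,\eps}|_p^p=S^{N/2}+O(\eps^N)$ and $\|B_{x,\eps}\|^2=|B_{x,\eps}|_p^p+\im\cR B_{x,\eps}$, the second estimate follows.
\end{proof}

From now on $B_k$ denotes a sequence $B_{x_k,\eps_k}$ with $x_k\in M$ and $\eps_k\to0$. In identities between functions, $o(1)$ refers to the norm of $H$.

\begin{lemma}\label{split}
Let $V\in\cC^1(M)$ be positive and $u_k=V-B_k+o(1)$. Then $u_k^+=V+o(1)$ and $u_k^-=B_k+o(1)$. In particular, $u_k\in\cO$ for large $k$, $E(u_k)\to e(V)+c_\infty$ and $\sigma(u_k^-)\to0$.
\end{lemma}

\begin{proof}
Write $u_k=V-B_k+f_k$ and $A_k:=\{u_k>0\}$. As $u_k\to V$ in $L^2(M)$, we have $\vol(M\smallsetminus A_k)\to0$. The function $u_k^+-V$ equals $f_k-B_k$ on $A_k$ and $-V$ elsewhere, and the same holds a.e.\ for the gradients. So it suffices to show that $\int_{A_k}|\nabla B_k|^2\to0$.

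Fix $R>1$ and let $D_k$ be the ball of radius $R\eps_k$ about $x_k$. For large $k$ we have $f_k>B_k-V\ge c_R\,\eps_k^{-(N-2)/2}$ on $A_k\cap D_k$. Hence $\vol(A_k\cap D_k)\le C_R\,\eps_k^N|f_k|_p^p=o(\eps_k^N)$. Since $|\nabla B_k|^2\le C\eps_k^{-N}$, the integral over $A_k\cap D_k$ tends to $0$. The integral over $M\smallsetminus D_k$ is at most $CR^{2-N}+o(1)$, and $R$ is arbitrary.
\end{proof}

\begin{proposition}\label{ps}
Let $b<2c_\infty$ and assume that \eqref{eq} has no nodal solution with $J(u)\le b$. Let $u_k\in\cM$ satisfy $J(u_k)\to b$ and $\nabla J(u_k)\to0$. Then there is a smooth positive solution $w$ of \eqref{eq} with $e(w)=b-c_\infty$ such that, along a subsequence, either
$$u_k=w-B_k+o(1)\qquad\text{or}\qquad-u_k=w-B_k+o(1).$$
\end{proposition}

\begin{proof}
We use Struwe's global compactness theorem \cite{st}; see \cite{dhr,ve} for manifolds. It states that a subsequence of a Palais-Smale sequence is, up to $o(1)$, the sum of a solution $u_0$ of \eqref{eq} and of finitely many concentrating copies of nontrivial solutions of $-\Delta v=|v|^{p-2}v$, $v\in D^{1,2}(\rn)$, and that the energies add up to $b$.

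We have $J(u_0)\ge0$. Each $v$ has energy at least $c_\infty$, and at least $2c_\infty$ if it changes sign. So there is at most one $v$, and by \cite{cgs} it equals $\pm U_1$ up to translation and dilation. Thus $u_k=u_0+\iota B_k+o(1)$ with $\iota\in\{0,1,-1\}$. Since $J(u_0)\le b$, the solution $u_0$ does not change sign. By \eqref{onM}, neither $u_k^+$ nor $u_k^-$ tends to $0$ in $L^p(M)$. Hence $\iota\ne0$ and $w:=-\iota u_0$ is nonnegative and nontrivial. By elliptic regularity and the maximum principle, $w$ is smooth and positive. Finally, $e(w)=J(w)=b-c_\infty$.
\end{proof}

\section{The case of one bubble}\label{sec:bubble}

In this section $3\le N\le9$. We first show that a bubble which is confined to a small set can gain very little energy from the curvature.

\begin{lemma}\label{support}
Let $v_k=B_k+o(1)$ and assume that $m_k:=\vol\{v_k\ne0\}\to0$. Then
$$e(v_k)\ge c_\infty-o\big(m_k^{\frac{N-2}{N}}\big).$$
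\end{lemma}

\begin{proof}
We expand about the nearest bubble, as in \cite{be}. Minimize $\|v_k-\alpha B_{x,\eps}\|$ over the compact set where $\alpha,\,\eps/\eps_k\in[\frac12,2]$ and $\operatorname{dist}(x,x_k)\le\eps_k$. The minimum tends to $0$. Rescaling by $\eps_k$, we see that the minimizers satisfy $\alpha\to1$, $\eps/\eps_k\to1$ and $\operatorname{dist}(x,x_k)=o(\eps_k)$, so they are interior points. After renaming the parameters and dividing $v_k$ by $\alpha$, we may assume that
$$v_k=B_k+\xi_k,\qquad\xi_k\to0,$$
where $\xi_k$ is orthogonal to $B_k$ and to the derivatives of $B_{x,\eps}$ in $x$ and $\eps$ at $(x_k,\eps_k)$. Note that $\xi_k\ne0$ for large $k$, because $m_k\to0$.

By \cite[Appendix]{be} there is $\nu_0\in(0,1)$ such that
$$(p-1)\int_{\rn}U_1^{p-2}\xi^2\le(1-\nu_0)\int_{\rn}|\nabla\xi|^2$$
for all $\xi\in D^{1,2}(\rn)$ orthogonal to $U_1$, $\partial_\eps U_\eps|_{\eps=1}$ and $\partial_1U_1,\dots,\partial_NU_1$. Rescale $\xi_k/\|\xi_k\|$ by $\eps_k$ about $x_k$. Any local weak limit $\xi$ has norm at most $1$ in $D^{1,2}(\rn)$ and satisfies these orthogonality relations. Along the corresponding subsequence, $\|\xi_k\|^{-2}\im B_k^{p-2}\xi_k^2\to\int_{\rn}U_1^{p-2}\xi^2$. Consequently, for large $k$,
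\begin{equation}\label{coercive}
\|\xi_k\|^2-(p-1)\im B_k^{p-2}\xi_k^2\ge\frac{\nu_0}2\|\xi_k\|^2.
\end{equation}

Set $q_k:=\eps_k^{(N-2)/2}$. As $\langle B_k,\xi_k\rangle=0$, Lemma \ref{bubbles} gives $\im B_k^{p-1}\xi_k=-\im\cR\xi_k=O(q_k\|\xi_k\|)$. Hence
\begin{align*}
\|v_k\|^2&=\|B_k\|^2+\|\xi_k\|^2,\\
|v_k|_p^p&=|B_k|_p^p+\frac{p(p-1)}2\im B_k^{p-2}\xi_k^2+O(q_k\|\xi_k\|)+o(\|\xi_k\|^2).
\end{align*}
We insert this in the formula for $e$. Using \eqref{coercive}, Lemma \ref{bubbles} and $q_k\|\xi_k\|=o(q_k)$, we find $\delta_k\to0$ such that
\begin{equation}\label{expansion}
e(v_k)\ge c_\infty-\delta_kq_k+c\|\xi_k\|^2.
\end{equation}

It remains to estimate $\xi_k$ from below. Since $B_k^p\le C\eps_k^{-N}$ and $\int_{\{v_k\ne0\}}B_k^p\to S^{N/2}$, we have $\eps_k\le Cm_k^{1/N}$. The ball about $x_k$ of volume $2m_k$ has radius comparable to $m_k^{1/N}$. So $B_k\ge c\,q_km_k^{-(N-2)/N}$ in this ball. On a subset of it of volume at least $m_k$ we have $v_k=0$, i.e., $|\xi_k|=B_k$. Therefore,
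$$\|\xi_k\|^2\ge c|\xi_k|_p^2\ge c\,q_k^2\,m_k^{-\frac{N-2}{N}}.$$
Substituting this in \eqref{expansion} and minimizing over $q_k$, we get $e(v_k)\ge c_\infty-C\delta_k^2m_k^{(N-2)/N}$.
\end{proof}

Next we describe $e$ near a smooth positive solution $w$ of \eqref{eq}. Let $Y$ be the span of the eigenfunctions of $L\varphi=\mu w^{p-2}\varphi$ with $\mu\le p-1$. This is a finite-dimensional space of smooth functions, and $w\in Y$. Let $Z$ be its orthogonal complement in $H$, and let $P_Y,P_Z$ be the orthogonal projections.

\begin{lemma}\label{reduction}
There are $\tau,\nu,m_0>0$, $\theta\in(0,1)$ and a real analytic map $V$, from a neighborhood of the ball $\mathcal U:=\{y\in Y:\|y-w\|\le2\tau\}$ into $\cC^1(M)$, with $V(w)=w$ and the following properties for all $y\in\mathcal U$.
\begin{itemize}
\item[$(i)$] $P_YV(y)=y$, $V(y)\ge m_0$ on $M$, and $e'(V(y))z=0$ for all $z\in Z$.
\item[$(ii)$] $e(V(y)+z)\ge e(V(y))+\nu\|z\|^2$ for $z\in Z$ with $\|z\|\le\tau$.
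\item[$(iii)$] The function $\phi:=e\circ V$ satisfies $\|\nabla\phi(y)\|\ge|\phi(y)-\phi(w)|^\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
For a positive function $v=y+z$, the condition $e'(v)|_Z=0$ reads
$$z-\frac{\|v\|^2}{|v|_p^p}\,P_ZL^{-1}(v^{p-1})=0.$$
The left-hand side is a real analytic map of $(y,z)\in Y\times(Z\cap\cC^1(M))$ near $(w,0)$, because $w>0$. It vanishes at $(w,0)$, and its $z$-derivative there is $z\mapsto z-(p-1)L^{-1}(w^{p-2}z)$. This is an injective compact perturbation of the identity of $Z\cap\cC^1(M)$. The analytic implicit function theorem gives $V$ and $(i)$.

For $z\in Z$ one has $\im w^{p-1}z=\langle w,z\rangle=0$, and so
$$e''(w)[z,z]=\|z\|^2-(p-1)\im w^{p-2}z^2\ge c\|z\|^2.$$
As $e\in\cC^2(H\smallsetminus\{0\},\r)$, Taylor's formula yields $(ii)$ if $\tau$ is small. Finally, $\phi$ is real analytic and $\nabla\phi(w)=0$. So $(iii)$ is the \L ojasiewicz inequality \cite{lo}, after reducing $\tau$ once more.
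\end{proof}

The following result is the main step. It says that a function close to $w-B_{x,\eps}$, whose energy does not exceed $e(w)+c_\infty$, can be joined without raising the energy to functions whose negative part is as concentrated as we wish.

\begin{proposition}\label{descent}
Let $w$ be a smooth positive solution of \eqref{eq}, and let $u_k\in\cO$ satisfy
$$u_k=w-B_k+o(1)\qquad\text{and}\qquad E(u_k)\le e(w)+c_\infty.$$
Then there are $\eta_0>0$ and a subsequence with the following property. For every $k$ and every $\rho>0$, the function $u_k$ can be joined to $\{u\in\cO:\sigma(u^-)<\rho\}$ by a path in $\cO$ on which
$$E\le\max\{E(u_k),\ e(w)+c_\infty-\eta_0\}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $u_k^+\to w$ and $u_k^-=B_k+o(1)$. We take $k$ large throughout, and write
$$u_k^+=V(y_k)+z_k,\qquad y_k:=P_Yu_k^+\to w,\qquad z_k\in Z,\qquad\kappa_k:=\|z_k\|^2\to0.$$

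\emph{Step 1: the position of $y_k$.} On the set $\{u_k^+=0\}$ we have $|z_k|=V(y_k)\ge m_0$. Hence $\kappa_k>0$ and, by the Sobolev inequality,
\begin{equation}\label{volume}
\vol\{u_k^-\ne0\}\le\vol\{|z_k|\ge m_0/2\}\le C\kappa_k^{\frac{N}{N-2}}.
\end{equation}
Lemma \ref{support} gives $e(u_k^-)\ge c_\infty-o(\kappa_k)$, while Lemma \ref{reduction}$(ii)$ gives $e(u_k^+)\ge\phi(y_k)+\nu\kappa_k$. Since $E(u_k)\le\phi(w)+c_\infty$, we conclude that
\begin{equation}\label{gap}
\phi(w)-\phi(y_k)\ge\frac\nu2\kappa_k.
\end{equation}

Let $y_k(t)$ solve $\dot y=-\nabla\phi(y)/\|\nabla\phi(y)\|$ with $y_k(0)=y_k$. By \eqref{gap} and Lemma \ref{reduction}$(iii)$, it is defined and stays in $\mathcal U$ for $t\in[0,\tau]$. The function $f(t):=\phi(w)-\phi(y_k(t))$ is positive and satisfies $f'=\|\nabla\phi(y_k(t))\|\ge f^\theta$. It follows that
\begin{equation}\label{loj}
\|\nabla\phi(y_k(t))\|\ge\Big(\frac\nu2\kappa_k\Big)^\theta\qquad\text{and}\qquad\phi(y_k(\tau))\le\phi(w)-2\eta_0,
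\end{equation}
where $2\eta_0:=((1-\theta)\tau)^{1/(1-\theta)}$.

\emph{Step 2: lowering the positive part.} Set
$$\psi_k:=\min\Big\{1,\Big(\frac{2|z_k|}{m_0}-1\Big)^+\Big\}.$$
Then $\psi_k=1$ on $\{u_k^+=0\}$ and $\|\psi_k\|\le C\sqrt{\kappa_k}$. By \eqref{volume}, $\vol\{\psi_k\ne0\}\le C\kappa_k$. Recall that $\langle\psi_kh,\varphi\rangle=\im\psi_kh\,L\varphi$ for $\varphi\in Y$. Hence, for $h\in\cC^1(M)$,
\begin{equation}\label{psi}
\|\psi_kh\|\le C\sqrt{\kappa_k}\,\|h\|_{\cC^1},\qquad\|P_Y(\psi_kh)\|\le C\kappa_k\|h\|_{\cC^1}.
\end{equation}
Write $V_t:=V(y_k(t))$ and $\zeta:=\frac{d}{dt}V_t$. Both are bounded in $\cC^1(M)$, uniformly in $k$ and $t$. Define
$$v_k(t):=u_k^++(1-\psi_k)(V_t-V_0)=V_t+\xi,\qquad\xi:=z_k-\psi_k(V_t-V_0).$$
Then $v_k(0)=u_k^+$, and $v_k(t)=0$ on $\{u_k^+=0\}$. Since $\dot\xi=-\psi_k\zeta$ and $P_Yz_k=0$, the estimates \eqref{psi} give
\begin{equation}\label{xi}
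\|\xi\|+\|\dot\xi\|\le C\sqrt{\kappa_k},\qquad\|P_Y\xi\|+\|P_Y\dot\xi\|\le C\kappa_k.
\end{equation}

We estimate the two terms of $\frac d{dt}e(v_k(t))=e'(V_t+\xi)\dot\xi+e'(V_t+\xi)\zeta$. By Lemma \ref{reduction}$(i)$ and \eqref{xi},
$$e'(V_t+\xi)\dot\xi=e'(V_t)P_Y\dot\xi+O(\|\xi\|\,\|\dot\xi\|)=O(\kappa_k).$$
For the second term, note that $e'(v)\zeta$ is a smooth function of the four quantities
$$\|v\|^2,\qquad|v|_p^p,\qquad\langle v,\zeta\rangle,\qquad\im|v|^{p-2}v\,\zeta.$$
At $v=V_t$, each of them has a first order Taylor expansion with remainder $O(\|\xi\|^2)$. For the last one this holds because $\zeta$ is bounded and, as $m_0\le V_t\le C$,
$$\big||V_t+\xi|^{p-2}(V_t+\xi)-V_t^{p-1}-(p-1)V_t^{p-2}\xi\big|\le C(\xi^2+|\xi|^p).$$
Therefore,
$$e'(V_t+\xi)\zeta=e'(V_t)\zeta+e''(V_t)[\zeta,\xi]+O(\kappa_k).$$
Differentiating the identity $e'(V_t)z=0$ in $t$, we get $e''(V_t)[\zeta,z]=0$ for all $z\in Z$. So $e''(V_t)[\zeta,\xi]=O(\|P_Y\xi\|)=O(\kappa_k)$. Moreover, $e'(V_t)\zeta=-\|\nabla\phi(y_k(t))\|$. Using \eqref{loj} and $\theta<1$, we obtain
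$$\frac d{dt}e(v_k(t))\le-\Big(\frac\nu2\kappa_k\Big)^\theta+C\kappa_k<0.$$

The path $t\mapsto|v_k(t)|-u_k^-$, $t\in[0,\tau]$, starts at $u_k$. Its positive part is $|v_k(t)|$ and its negative part is $u_k^-$. Since $e(|v|)=e(v)$, it lies in $\cO$ and satisfies $E\le E(u_k)$.

\emph{Step 3: shrinking the bubble.} Passing to a subsequence, $y_k(\tau)\to y_*\in\mathcal U$. The function $V_*:=V(y_*)$ is positive, and $e(V_*)\le e(w)-2\eta_0$ by \eqref{loj}. By \eqref{xi}, the endpoint of the path of Step 2 equals $V_*-B_k+o(1)$. We continue along the segment to $V_*-B_k$, and then along $V_*-B_{x_k,\eps}$ with $\eps$ decreasing from $\eps_k$ towards $0$.

Lemma \ref{split} applies to any sequence of points chosen on these continuations. So, for large $k$, they lie in $\cO$ and satisfy
$$E\le e(V_*)+c_\infty+\eta_0\le e(w)+c_\infty-\eta_0.$$
The same lemma shows that $\sigma\big((V_*-B_{x_k,\eps})^-\big)\to0$ as $\eps\to0$.
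\end{proof}

\section{Existence of nodal solutions}\label{sec:existence}

Let $3\le N\le9$ and $d<2c_\infty$. Fix $a\in(d,2c_\infty)$ and let $\rho_a$ be as in Lemma \ref{notboth}. Let $\ell$ be a Lipschitz constant for $\nabla J$ on the ball of radius $\sqrt{8Nc_\infty}+1$ in $H$. For $0<\eta<a-d$ define the closed sets
\begin{align*}
\cS_\eta&:=\{u\in\cM:|J(u)-d|\le\eta,\ \|\nabla J(u)\|\le\sqrt{2\eta}+\ell\sqrt{3\eta}\},\\
\cS_\eta^+&:=\{u\in\cS_\eta:\sigma(u^-)\le\rho_a\},\qquad\cS_\eta^-:=\{u\in\cS_\eta:\sigma(u^+)\le\rho_a\}=-\cS_\eta^+.
\end{align*}
By Lemma \ref{notboth}, $\cS_\eta^+\cap\cS_\eta^-=\emptyset$.

\begin{lemma}\label{almost}
Assume that \eqref{eq} has no nodal solution with $J(u)\le d$. Then the following statements hold for all sufficiently small $\eta$.
\begin{itemize}
\item[$(i)$] $\cS_\eta=\cS_\eta^+\cup\cS_\eta^-$.
\item[$(ii)$] For every $\rho>0$, each $u\in\cS_\eta^+$ with $J(u)=d-\eta$ can be joined to $\{v\in\cO:\sigma(v^-)<\rho\}$ by a path in $\cO$ on which $E\le d-\eta$.
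\end{itemize}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails at $u_k\in\cS_{\eta_k}$, where $\eta_k\to0$. By Proposition \ref{ps}, along a subsequence, $\pm u_k=w-B_k+o(1)$ with $e(w)+c_\infty=d$. By Lemma \ref{split}, $u_k\in\cS_{\eta_k}^\pm$ for large $k$. This proves $(i)$.

If $(ii)$ fails at $u_k$, then the sign is $+$ and $E(u_k)=d-\eta_k$. Proposition \ref{descent} provides paths with $E\le\max\{d-\eta_k,d-\eta_0\}$. This maximum equals $d-\eta_k$ for large $k$, which is a contradiction.
\end{proof}

Since $\cM$ is not a smooth manifold, we deform in $H$ and return to $\cM$ by a degree argument, in the spirit of \cite{bww}.

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that there is no nodal solution with $J(u)\le d$. Let $D:=[\frac12,2]^2$. For $u\in\cM$ we have
$$J(su^+-tu^-)=j(s)e(u^+)+j(t)e(u^-),\qquad j(s):=N\Big(\frac{s^2}2-\frac{s^p}p\Big),$$
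and $j(s)<j(1)=1$ for $s\ne1$. So there is $\beta>0$, independent of $u$, such that
\begin{equation}\label{beta}
J(su^+-tu^-)\le J(u)\ \text{ on }D,\qquad J(su^+-tu^-)\le J(u)-\beta\ \text{ on }\partial D.
\end{equation}
Fix $\eta>0$ so small that Lemma \ref{almost} holds, that $3\eta\le\min\{\beta,1\}$, and that $\|v\|\le\sqrt{3\eta}$ implies $|v|_p\le\frac14(Nc_g)^{1/p}$.

\emph{Step 1: a splitting of the sublevel set.} By \eqref{d}, there is $\rho_0\in(0,\rho_a)$ with $d_{\rho_0}\ge d-\frac\eta2$. Consider the open set
$$G:=\{u\in\cO:E(u)<d-\tfrac\eta2\}.$$
No path in $G$ joins $\{\sigma(u^-)<\rho_0\}$ to $\{\sigma(u^+)<\rho_0\}$. Let $G^+$ be the union of the components of $G$ which meet the first set, and let $G^-:=G\smallsetminus G^+$. Then $G^+$ and $G^-$ are open, and every component of $G$ which meets the second set lies in $G^-$. By Lemma \ref{almost}$(ii)$, applied to $u$ and to $-u$,
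\begin{equation}\label{types}
\cS_\eta^\pm\cap\{J\le d-\eta\}\subset G^\pm.
\end{equation}

\emph{Step 2: the deformation.} Let $\omega:\r\to[0,1]$ be Lipschitz continuous, with $\omega=0$ on $(-\infty,d-2\eta]$ and $\omega=1$ on $[d-\eta,\infty)$. Consider
$$\dot u=-\omega(J(u))\nabla J(u),\qquad\|u(0)\|^2\le8Nc_\infty,\quad J(u(0))\le d+\eta.$$
We have $\|\dot u\|^2\le-\frac d{dt}J(u)$, and $J(u)$ decreases by at most $3\eta$. So the solution exists on $[0,1]$, and the map $\Phi:u(0)\mapsto u(1)$ is continuous. Moreover,
\begin{equation}\label{length}
\int_0^1\|\dot u\|\,dt\le\sqrt{3\eta}.
\end{equation}
If $J(u(1))>d-\eta$, then $\omega(J(u))=1$ on $[0,1]$, so $\|\nabla J(u(t))\|^2\le2\eta$ for some $t$. Together with \eqref{length}, this shows that
\begin{equation}\label{alternative}
u(1)\in\cM\quad\Longrightarrow\quad J(u(1))\le d-\eta\ \text{ or }\ u(1)\in\cS_\eta.
\end{equation}

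The deformation preserves concentration. Indeed, by the variation of constants formula and the positivity of $L^{-1}$,
$$u(t)^\pm\le u(0)^\pm+\int_0^tL^{-1}\big((u(s)^\pm)^{p-1}\big)\,ds.$$
Define $q$ by $\frac1q=\frac1{p-1}+\frac2N$, and note that $q>1$. Elliptic estimates and the inequalities of Sobolev and Hölder give
$$|L^{-1}(v^{p-1})|_{p-1}\le C|v^{p-1}|_q\le C|v|_p^{p-2}|v|_{p-1}\qquad\text{for }v\ge0.$$
Hence, by Gronwall's lemma,
\begin{equation}\label{gronwall}
|u(1)^\pm|_{p-1}\le C|u(0)^\pm|_{p-1}.
\end{equation}

\emph{Step 3: a continuum in $\cM$.} Let $\rho>0$. As $d_\rho\le d$, there is $\gamma\in\Gamma_\rho$ with $\max E\circ\gamma\le d+\eta$, and we may assume that $\gamma$ takes its values in $\cM$. Set
$$h(\lambda,s,t):=\Phi\big(s\gamma(\lambda)^+-t\gamma(\lambda)^-\big),\qquad\lambda\in[0,1],\ (s,t)\in D.$$
This is well defined by \eqref{onM} and \eqref{beta}. From \eqref{onM}, \eqref{length} and the choice of $\eta$ we get $|h^\pm|_p\ge\frac14(Nc_g)^{1/p}$. So \eqref{gronwall} yields $\sigma(h(0,s,t)^-)\le C\rho$ and $\sigma(h(1,s,t)^+)\le C\rho$, with $C$ independent of $\rho$ and $\gamma$. We fix $\rho$ such that $C\rho<\rho_0$.

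The zeros of the continuous map
$$F:=\big(\|h^+\|^2-|h^+|_p^p,\ \|h^-\|^2-|h^-|_p^p\big):[0,1]\times D\to\r^2$$
are the points where $h\in\cM$. By \eqref{beta}, the deformation does not move the points with $(s,t)\in\partial D$. There we have
$$F=\big((s^2-s^p)\|\gamma(\lambda)^+\|^2,\ (t^2-t^p)\|\gamma(\lambda)^-\|^2\big).$$
So $F\ne0$ on $[0,1]\times\partial D$, and $F(\lambda,\cdot)$ has degree $1$ in $D$. By the Leray-Schauder continuation principle \cite{ls}, $F^{-1}(0)$ contains a compact connected set which meets both $\{\lambda=0\}$ and $\{\lambda=1\}$. Its image under $h$ is a compact connected set $K\subset\cM$. It contains points $u_0,u_1$ with
$$\sigma(u_0^-)<\rho_0\qquad\text{and}\qquad\sigma(u_1^+)<\rho_0.$$

\emph{Step 4: conclusion.} The compact set $K_0:=K\cap\{J\le d-\eta\}$ is contained in $G$, so $K_0\cap G^+$ and $K_0\cap G^-$ are compact. Define
$$K^\pm:=(K_0\cap G^\pm)\cup(K\cap\cS_\eta^\pm).$$
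These sets are compact. They cover $K$ by \eqref{alternative} and Lemma \ref{almost}$(i)$. They are disjoint by \eqref{types} and because $\cS_\eta^+\cap\cS_\eta^-=\emptyset$. If $u_0\in K_0$, then $u_0\in G^+$. Otherwise $u_0\in\cS_\eta$, and so $u_0\in\cS_\eta^+$. In both cases $u_0\in K^+$. Similarly, $u_1\in K^-$. This contradicts the connectedness of $K$.
\end{proof}

It remains to push $d$ below the threshold.

\begin{lemma}\label{threshold}
Let $v_{1,\eps},v_{2,\eps}\in H\smallsetminus\{0\}$ be nonnegative functions, supported in two fixed disjoint sets and depending continuously on $\eps\in(0,\eps_0]$. Assume that $e(v_{i,\eps})<c_\infty$ for all $\eps$ and that $\sigma(v_{i,\eps})\to0$ as $\eps\to0$, for $i=1,2$. Then $d<2c_\infty$.
\end{lemma}

\begin{proof}
Given $\rho>0$, choose $\delta\in(0,\eps_0)$ with $\sigma(v_{i,\delta})<\rho$ for $i=1,2$. Consider $v_{1,\eps}-v_{2,\eps'}$, where $(\eps,\eps')$ runs along the segment from $(\eps_0,\delta)$ to $(\eps_0,\eps_0)$, and then along the segment to $(\delta,\eps_0)$. This path belongs to $\Gamma_\rho$, and at each of its points one of the two parameters equals $\eps_0$. Therefore,
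$$d_\rho\le c_\infty+\max\{e(v_{1,\eps_0}),\,e(v_{2,\eps_0})\}<2c_\infty,$$
and the expression in the middle does not depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $N\ge4$ and $(M,g)$ is not locally conformally flat, the Weyl tensor is nonzero on a nonempty open set. Choose two distinct points $x_1,x_2$ in this set, and take $r_0$ so small that $B_{x_1,\eps}$ and $B_{x_2,\eps}$ have disjoint supports. As $N\ge6$, Aubin's estimate \cite{au}, in the form given in the proof of \cite[Theorem B]{lp}, states that $e(B_{x_i,\eps})<c_\infty$ for all sufficiently small $\eps>0$. Lemma \ref{threshold} gives $d<2c_\infty$, and Theorem \ref{criterion} provides a nodal solution with $J(u)\le d$.
\end{proof}

\section{The remaining dimensions}\label{sec:remaining}

\begin{remark}
\emph{For $N=3,4,5$ it is proved in \cite{pv} that, on spheres with metrics close to the round one, every nodal solution has energy greater than $2c_\infty$. So the assumption $N\ge6$ cannot be removed from Theorem \ref{main}. By Theorem \ref{criterion}, these metrics satisfy $d\ge2c_\infty$.}

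\emph{Theorem \ref{criterion} does apply to other manifolds of these dimensions. Suppose that $M$ contains two disjoint smooth domains $\Omega_1,\Omega_2$ such that the Dirichlet Green function of $L_g$ in $\Omega_i$ has positive mass at some point. Then Schoen's test functions \cite{sc,lp}, built from these Green functions, satisfy the hypotheses of Lemma \ref{threshold}, and \eqref{eq} has a nodal solution.}
\end{remark}

\begin{remark}
\emph{The inequality $d<2c_\infty$ holds in Aubin's case for every $N\ge6$. What fails for $N\ge10$ is Lemma \ref{bubbles}. The gain $\eps^4$ due to the Weyl tensor is then no longer negligible compared with the interaction $\eps^{(N-2)/2}$ between a bubble and a positive solution. For $N\ge11$ the gain prevails, and this is why the minimization in \cite{ah} succeeds. For $N=10$ the two terms have the same order, and our argument does not decide whether a nodal solution always exists.}
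\end{remark}

\end{document}
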